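\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\vc}{\operatorname{vc}}
\newcommand{\kc}{k_{\operatorname{comp}}}
\newcommand{\Npq}{N_{\operatorname{pq}}}
\newcommand{\Maj}{\operatorname{Maj}}
\newcommand{\eps}{\epsilon}
\newcommand{\defn}[1]{{\bf #1}}

\begin{document}

\title{A short proof of the density of compressible types}
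\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bays, Kaplan and Simon that compressible types are dense, both for NIP formulas and in countable NIP theories. The proof comes down to a count with one finite sample. It lowers the compression bound from exponential to quadratic in the VC-dimension, which answers a question of theirs. We also prove directly, with no Ramsey theory, that local types are rounded averages of compressible ones, and so recover uniform honest definitions.
\end{abstract}

\maketitle

\section{Introduction}

It may take infinitely many inequalities to describe a cut in a linear order, but any finitely many of them follow from just two. A $\phi$-type which behaves in this way, with $k$ formulas in place of two, is called \emph{$k$-compressible}; the notion goes back to \cite{Sim20}. Bays, Kaplan and Simon \cite{BKS} proved that an NIP formula has such types over every set of parameters. In combinatorial form, their Theorem~3.4 says that every non-empty closed $\C\subseteq 2^A$ of VC-dimension at most $d$ has a $\kc(d)$-compressible member, where
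\[ \kc(d):=2^{d+1}(d-2)+d+4. \]
Density of compressible types follows, for a single NIP formula and for a countable NIP theory.

For finite $A$ this is a theorem of Chen, Cheng and Tang \cite{CCT} on teaching sets. Building on \cite{Kuh,MSWY}, they take a sample of bounded size which cuts out as small a subclass as possible, and try to exchange some of its points for others. Hu, Wu, Li and Wang \cite{HWLW} obtained the bound $O(d^2)$ by counting patterns in the same exchange. The only proof for infinite $A$ that we know of is the one in \cite{BKS}, which adapts \cite{CCT}. There one takes a maximal compressible partial function and runs the exchange once for each finite subset of its domain. The finite subsets are then coloured by the outcome, and a cofinal monochromatic family is extracted. Whether a quadratic bound holds for infinite $A$ is left open in \cite[Remark~3.6]{BKS}.

We keep the maximal partial function, but use its maximality before doing any combinatorics. Each pattern which would extend it meets a finite obstruction, and one sample takes care of all these obstructions together. What remains is a single averaging over that sample (Lemma~\ref{lem:exchange}). This needs no colouring and no adjustment of the sample to an exact size, and it does not involve the VC-dimension. Iterating the lemma gives both $\kc(d)$ and $64d^2$ as bounds (Theorem~\ref{thm:main}). The exchange idea and the use of Zorn's lemma are thus inherited from \cite{CCT} and \cite{BKS}, and the count is essentially that of \cite{HWLW}. Our contribution is the shorter way of combining them.

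More can be removed from the proof of the second principal result of \cite{BKS}, that every type for an NIP formula is a \emph{rounded average} of boundedly many compressible types. The original argument writes a finitely satisfiable type as the limit of a net, using \cite[Lemma~2.9]{Sim15b}. It then proves a Ramsey theorem for chains of finite sets to make the net homogeneous, and finally maximises an alternation number. We replace these three steps by the choice of a shortest word which is forbidden along an ultrafilter (Lemma~\ref{lem:word}). Fixing an initial segment of a Morley sequence so that its tail decides a middle term is a familiar device; see \cite{CS13}, \cite[Proposition~5.16]{BKS} and \cite[Section~4.1]{BKR}. The passage to $N$-tuples and the final use of the $(p,q)$-theorem follow \cite{BKS}. Uniform honest definitions for NIP formulas, which extend the results of \cite{CS15,EK}, are then immediate (Corollary~\ref{cor:honest}).

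No result of \cite{BKS,CCT,HWLW} is assumed. The density theorem with the bound $\kc(d)$ uses only compactness and Zorn's lemma, and the quadratic bound uses in addition the Sauer--Shelah lemma. We do not revisit the transitivity theorem or the model constructions of \cite{BKS}. The recent sample compression schemes of \cite{Cai,Che} concern a related but different problem, in which the decoding map may be chosen freely, and they play no role here.

\section{Preliminaries}

\subsection{Set systems}
Let $A$ be a set, and give $2^A$ the product topology. For $\C\subseteq 2^A$ and $B\subseteq A$, the elements of $\C|_B:=\{c|_B \mid c\in\C\}$ are the \defn{patterns} of $\C$ on $B$. We say that $\C$ \defn{shatters} $B$ if $\C|_B=2^B$, and we write $\vc(\C)$ for the supremum of the sizes of the finite shattered sets. Identifying $c$ with $c^{-1}(1)$, the dual dimension $\vc^*(\C)$ is the supremum of those $t$ for which some $t$ members of $\C$ divide $A$ into $2^t$ non-empty cells.

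\begin{fact}[{\cite[Lemmas~6.3 and~6.4]{Sim15a}}]\label{fac:vc}
Suppose $\vc(\C)\le d$.
\begin{enumerate}[(i)]
\item (Sauer--Shelah) On a set of at most $t$ points, $\C$ has at most $\binom{t}{\le d}:=\sum_{i\le d}\binom ti$ patterns. If $t\ge d\ge1$, this number is at most $(et/d)^d$.
\item $\vc^*(\C)<2^{d+1}$.
\end{enumerate}
\end{fact}

\subsection{Compressibility}
Let $\C\subseteq 2^A$ be closed and non-empty. A \defn{literal} is a pair $(a,\eps)\in A\times 2$. We identify a partial function from $A$ to $2$ with its graph, which is a set of literals. For a set of literals $p$, put $\C_p:=\{c\in\C\mid p\subseteq c\}$. This is again closed. We call $p$ \defn{consistent} if $\C_p\ne\emptyset$, and say that $p$ \defn{implies} $r$, written $p\vdash r$, if $\C_p\subseteq\C_r$.

Since $\C$ is compact, $p$ is consistent as soon as its finite subsets are. Likewise, if $p$ implies a finite set $r$, then so does some finite subset of $p$.

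\begin{definition}
A set of literals $p$ is \defn{$k$-compressible} (in $\C$) if it is consistent and each finite subset of $p$ is implied by some $s\subseteq p$ with $|s|\le k$.
\end{definition}

For members of $\C$ this agrees with \cite[Definition~3.1]{BKS}.

\subsection{Formulas and types}\label{sec:types}
We work in a monster model $\U$ of a complete theory $T$, and all parameter sets and partial types are small. For a formula $\phi(x,y)$, let $\vc(\phi)$ and $\vc^*(\phi)$ be the dimensions of $\{\phi(\U,b)\mid b\in\U^y\}$ and $\{\phi(a,\U)\mid a\in\U^x\}$ respectively. The formula is \defn{NIP} if these are finite, and $T$ is NIP if all formulas are.

For $A\subseteq\U^y$ and a partial type $\pi(x)$, let $S^\pi_\phi(A)$ be the space of complete $\phi$-types over $A$ consistent with $\pi$. Reading the literal $(a,1)$ as $\phi(x,a)$ and $(a,0)$ as $\neg\phi(x,a)$ makes this a non-empty closed subset of $2^A$ of VC-dimension at most $\vc^*(\phi)$. Implication in this class is logical implication modulo $\pi$, so we call its $k$-compressible sets of literals \defn{$k$-compressible modulo $\pi$}.

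\section{Density of compressibility}

We prove the theorem for set systems in Section~\ref{sec:sets}, and translate it to local and global types in Sections~\ref{sec:local} and~\ref{sec:global}.

\subsection{Set systems}\label{sec:sets}
In this subsection, $\C\subseteq 2^A$ is closed and non-empty.

\begin{lemma}\label{lem:compose}
If $p$ is $k$-compressible in $\C$ and $c\in\C_p$ is $l$-compressible in $\C_p$, then $c$ is $(k+l)$-compressible in $\C$.
\end{lemma}
\begin{proof}
Given a finite $r\subseteq c$, take $t\subseteq c$ with $|t|\le l$ and $p\cup t\vdash r$. By compactness, $p_0\cup t\vdash r$ for some finite $p_0\subseteq p$. Take $s\subseteq p$ with $|s|\le k$ and $s\vdash p_0$. Then $s\cup t\vdash r$.
\end{proof}

The empty set is $k$-compressible, and so is the union of any chain of $k$-compressible sets, since a finite subset of the union lies in one term. By Zorn's lemma, there is therefore a maximal $k$-compressible set of literals. The next lemma says that $\C$ has nearly twice as many patterns as the subclass cut out by such a set, if we allow one more point.

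\begin{lemma}\label{lem:exchange}
Let $1\le m\le k$, and let $p$ be a maximal $k$-compressible set. Let $B\subseteq A$ with $|B|\le m$, and suppose that $E:=\C_p|_B$ has at least two elements. Then for some $a\in A$, the class $\C$ has at least $\bigl(2-\frac{m-1}{k}\bigr)|E|$ patterns on $B\cup\{a\}$.
\end{lemma}
\begin{proof}
For $e\in E$, the set $p\cup e$ is consistent, and it is strictly larger than $p$ because $|E|\ge2$. By maximality, it has a finite subset $r_e$ which is not implied by any $k$ or fewer literals from $p\cup e$. Choose $s\subseteq p$ with $|s|\le k$ which implies the finite set $p\cap\bigcup_{e\in E}r_e$.

Let $s_e$ be the set of literals in $s$ which $e$ does not imply. Then
\[ e\cup s_e\ \vdash\ e\cup s\ \vdash\ r_e, \]
so $|e|+|s_e|>k$, and hence $|s_e|\ge k-(m-1)\ge1$. By averaging, some $(a,\eps)\in s$ lies in $s_e$ for at least $\bigl(1-\frac{m-1}{k}\bigr)|E|$ of the patterns $e\in E$. Each of these extends to a member of $\C$ with value $1-\eps$ at $a$. Also, every $e\in E$ extends to a member of $\C$ with value $\eps$ at $a$, since $(a,\eps)\in p$. Adding the two counts gives the result.
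\end{proof}

Put $\kappa(d):=\min\{\kc(d),64d^2\}$.

\begin{theorem}\label{thm:main}
If $\C\subseteq 2^A$ is closed and non-empty and $\vc(\C)\le d$, then $\C$ has a $\kappa(d)$-compressible member.
\end{theorem}
\begin{proof}
We show by induction on $m$ that for every non-empty closed $\C$:
\begin{enumerate}[(i)]
\item if $\C$ has no $m^2$-compressible member, then it has at least $2(3/2)^m$ patterns on some set of at most $m+1$ points;
\item if $\C$ has no $\kc(m)$-compressible member, then it has $2^{m+1}$ patterns on some set of $m+1$ points.
\end{enumerate}
For $m=0$, the hypothesis in both cases is that no member is $0$-compressible. Then $\C$ is not a singleton, so it has two patterns on some point.

Let $m\ge1$. For (i), put $k:=m^2-(m-1)^2=2m-1$, and let $p$ be a maximal $k$-compressible set. By Lemma~\ref{lem:compose}, no member of $\C_p$ is $(m-1)^2$-compressible in $\C_p$. So $\C_p$ has at least $2(3/2)^{m-1}$ patterns on a set of at most $m$ points. Now apply Lemma~\ref{lem:exchange}, noting that $2-\frac{m-1}{k}>\frac32$.

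For (ii), do the same with $k:=\kc(m)-\kc(m-1)=2^m(m-1)+1$. Now $\C_p$ has $2^m$ patterns on $m$ points, and Lemma~\ref{lem:exchange} gives at least $\bigl(2-\frac{m-1}{k}\bigr)2^m>2^{m+1}-1$ patterns of $\C$ on $m+1$ points. This completes the induction.

Suppose $\vc(\C)\le d$. Then (ii) with $m=d$ gives a $\kc(d)$-compressible member, which settles the case $d=0$. If $d\ge1$, then by Fact~\ref{fac:vc}(i), $\C$ has at most $(8e)^d<25^d<2(3/2)^{8d-1}$ patterns on any set of at most $8d$ points. So (i) with $m=8d-1$ gives a $64d^2$-compressible member.
\end{proof}

\begin{corollary}\label{cor:extend}
If $\vc(\C)\le d$, then every $l$-compressible set of literals $p$ is contained in an $(l+\kappa(d))$-compressible member of $\C$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to $\C_p$, and then Lemma~\ref{lem:compose}.
\end{proof}

\subsection{Local types}\label{sec:local}
We recover \cite[Corollary~3.9]{BKS}, with the improved bound.

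\begin{corollary}\label{cor:local}
Let $\phi(x,y)$ be a formula with $\vc^*(\phi)\le d$, let $A\subseteq\U^y$, and let $\pi(x)$ be a partial type.
\begin{enumerate}[(i)]
\item Some $p\in S^\pi_\phi(A)$ is $\kappa(d)$-compressible modulo $\pi$.
\item A $\phi$-type over a subset of $A$ which is $l$-compressible modulo $\pi$ extends to one over $A$ which is $(l+\kappa(d))$-compressible modulo $\pi$.
\item The types which are $k$-compressible modulo $\pi$ for some $k$ are dense in $S^\pi_\phi(A)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts (i) and (ii) are Theorem~\ref{thm:main} and Corollary~\ref{cor:extend} for $\C=S^\pi_\phi(A)$. Part (iii) follows from (ii), since a consistent set of $l$ literals is $l$-compressible.
\end{proof}

\subsection{Countable NIP theories}\label{sec:global}
The step from local to global types is as in \cite[Corollary~3.21]{BKS}. We phrase the definitions using finite sets of formulas in place of finite sets of parameters.

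\begin{definition}
Let $\pi(x)\subseteq\pi'(x)$ be partial types over $A\subseteq\U$. A formula $\zeta(x,z)$ \defn{compresses $\pi$ within $\pi'$} if for each finite $r\subseteq\pi$ there is $a\in A^z$ with $\pi'\vdash\zeta(x,a)\vdash r$. We call $\pi$ \defn{t-compressible} if some formula compresses it within itself.

A type $p\in S^x(A)$ is \defn{compressible} if for each $\phi(x,y)$, some formula compresses the $\phi$-type $p\restriction\phi$ within $p$. It is \defn{strongly compressible} if each $\phi$ lies in a finite set of formulas $\Delta$ such that $p\restriction\Delta$ is t-compressible. The second condition implies the first.
\end{definition}

\begin{corollary}\label{cor:global}
Let $T$ be countable and NIP, let $A\subseteq\U$, and let $x$ be a countable tuple of variables. Every t-compressible partial type $\pi(x)$ over $A$ extends to a strongly compressible $p\in S^x(A)$. In particular, the compressible types are dense in $S^x(A)$.
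\end{corollary}
\begin{proof}
Let $\zeta$ compress $\pi$ within itself, and let $\pi_0$ be the set of instances of $\zeta$ over $A$ which $\pi$ implies. Then $\pi_0$ is equivalent to $\pi$, and each finite subset of $\pi_0$ follows from one member of $\pi_0$.

List the formulas as $(\phi_i(x,y_i))_{i<\omega}$, with $\phi_0=\zeta$. Given $\pi_i$, use Corollary~\ref{cor:local}(i) to choose a $\phi_i$-type $p_i$ over $A$ which is $k_i$-compressible modulo $\pi_i$ for some $k_i$, and put $\pi_{i+1}:=\pi_i\cup p_i$. Then $p:=\bigcup_i\pi_i$ is a complete type extending $\pi$. Since $\pi_0\subseteq p_0$, we have $\pi_{i+1}=p\restriction\{\phi_0,\dots,\phi_i\}$.

By induction, arguing as in Lemma~\ref{lem:compose}, each finite subset of $\pi_{i+1}$ follows from a conjunction of at most $1+k_0+\dots+k_i$ members of $\pi_{i+1}$. These conjunctions are instances of finitely many formulas. One of those formulas compresses $\pi_{i+1}$ within itself: if each failed on some finite subset, then all would fail on the union of these subsets. So $p$ is strongly compressible.

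For density, note that a single consistent formula over $A$ is t-compressible.
\end{proof}

\section{Rounded averages and honest definitions}

In this section we prove the following. Applied to spaces of $\phi$-types as in Section~\ref{sec:types}, it gives \cite[Theorem~5.17]{BKS}.

\begin{theorem}\label{thm:average}
For $d\in\N$ and $\alpha\in[\frac12,1)$ there are $n$ and $k$ with the following property. If $\C\subseteq2^A$ is closed, $\vc(\C)\le d$ and $c\in\C$, then there are $k$-compressible $c_1,\dots,c_n\in\C$ such that for every $a\in A$,
\[ |\{i\mid c_i(a)=c(a)\}|>\alpha n. \]
We may take $n$ to be the least integer with $(1-\alpha)n>2^{d+1}-1$.
\end{theorem}

Adding $c$ modulo $2$ to every member of $\C$ affects neither closedness, nor shattering, nor compressibility. So until the theorem is proved, we assume that $\C$ is closed, that $\vc(\C)\le d$, and that $c$ is the zero function $0\in\C$.

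\subsection{Superdensity}

\begin{lemma}\label{lem:word}
For every ultrafilter $\D$ on $A$, some $d$-compressible set of literals contains $X\times\{0\}$ for some $X\in\D$.
\end{lemma}
\begin{proof}
Read ``for most $a$'' as ``for all $a$ in some member of $\D$'', and read ``for most $(a_1,\dots,a_t)$'' as ``for most $a_1$, for most $a_2$, \dots, for most $a_t$''. This defines an ultrafilter on each $A^t$. For $\bar a\in A^t$ and a word $w\in2^t$, put $[\bar a,w]:=\{(a_i,w_i)\mid 1\le i\le t\}$. Call $w$ \emph{allowed} if $[\bar a,w]$ is consistent for most $\bar a$, and \emph{forbidden} otherwise.

If all words of length $d+1$ were allowed, then most $(d+1)$-tuples would list a shattered set of size $d+1$. So a shortest forbidden word exists and has length at most $d+1$. Words of zeros are allowed, so it has the form $v10^m$, with $|v|+m\le d$. The shorter word $v0^m$ is allowed. Hence we can fix $\bar a\in A^{|v|}$ such that, with $\sigma:=[\bar a,v]$:
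\begin{enumerate}[(a)]
\item for most $\bar b\in A^m$, the set $\sigma\cup[\bar b,0^m]$ is consistent;
\item the set $X:=\{x\in A\mid \sigma\cup[\bar b,0^m]\vdash\{(x,0)\}\text{ for most }\bar b\in A^m\}$ belongs to $\D$.
\end{enumerate}

We claim that $p:=\sigma\cup(X\times\{0\})$ is $d$-compressible. Let $F\subseteq X$ be finite. Most $\bar b$ lie in $X^m$, satisfy (a), and satisfy the implication in (b) for every $x\in F$. For any such $\bar b$, the set $\sigma\cup[\bar b,0^m]$ is a consistent subset of $p$ of size at most $d$ which implies $\sigma\cup(F\times\{0\})$. This also shows that the finite subsets of $p$ are consistent, and the claim follows.
\end{proof}

The next proposition is a finitary form of what \cite{BKS} call superdensity. Given $N\ge1$, let $d'$ be the largest $t$ with $2^t\le\binom{Nt}{\le d}$. By Fact~\ref{fac:vc}(i), $d'=O(d\log(2N))$.

\begin{proposition}\label{prop:cover}
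Let $N\ge1$ and $k:=N(d'+\kappa(d'))$. There is a finite set $\F$ of $k$-compressible members of $\C$ such that for any $a_1,\dots,a_N\in A$, some member of $\F$ vanishes at all the $a_i$.
\end{proposition}
\begin{proof}
For $f\in\C$, define $\hat f:A^N\to2$ by $\hat f(\bar a):=\max_i f(a_i)$. The class $\hat\C:=\{\hat f\mid f\in\C\}$ contains $0$, and it is closed because it is a continuous image of $\C$. Any $t$ tuples involve at most $Nt$ points, so $\vc(\hat\C)\le d'$ by Fact~\ref{fac:vc}(i).

Put $l:=d'+\kappa(d')$. By Lemma~\ref{lem:word} and Corollary~\ref{cor:extend} for $\hat\C$, every ultrafilter on $A^N$ contains the zero set of some $l$-compressible member of $\hat\C$. Finitely many of these zero sets therefore cover $A^N$, since otherwise their complements would all lie in one ultrafilter.

It remains to check that if $\hat f$ is $l$-compressible in $\hat\C$, then $f$ is $Nl$-compressible in $\C$. Let $F\subseteq A$ be finite. The values of $\hat f$ on the constant tuples $(a,\dots,a)$, for $a\in F$, are implied by its values on at most $l$ tuples. Any $g\in\C$ which agrees with $f$ on the entries of those tuples therefore agrees with $f$ on $F$.
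\end{proof}

\subsection{The proof of Theorem~\ref{thm:average}}
As in \cite{BKS}, we finish with Matou\v{s}ek's $(p,q)$-theorem.

\begin{fact}[\cite{Mat}]\label{fac:pq}
For $n\ge q\ge1$ there is $N=\Npq(n,q)\ge1$ with the following property. Let $\F$ be a finite family of non-empty subsets of a non-empty set $A$, with $\vc^*(\F)<q$. If among any $n$ distinct members of $\F$ some $q$ have a common point, then there are $a_1,\dots,a_N\in A$ such that each member of $\F$ contains some $a_i$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
Put $q:=2^{d+1}$, let $n$ be as in the statement, and put $N:=\Npq(n,q)$. Take $k$ and $\F$ from Proposition~\ref{prop:cover}. If $0$ is $k$-compressible, use $n$ copies of it.

Otherwise $A\neq\emptyset$, and the members of $\F$, viewed as subsets of $A$, are non-empty. By Fact~\ref{fac:vc}(ii) we have $\vc^*(\F)<q$, and by the choice of $\F$ the conclusion of Fact~\ref{fac:pq} fails. So there are $c_1,\dots,c_n\in\F$ no $q$ of which have a common point. At each $a\in A$, at most $q-1<(1-\alpha)n$ of them take the value $1$.
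\end{proof}

\begin{remark}
The proof gives $k=O(Nd^2\log^2(2N))$, where $N=\Npq(n,2^{d+1})$. The value in \cite{BKS} is at least doubly exponential in $N$.
\end{remark}

\begin{remark}
We used $0\in\C$ only to know that the zero words of length at most $d'+1$ are allowed for $\hat\C$. So Theorem~\ref{thm:average} holds, with the same proof, for any $c\in2^A$ whose restrictions to sets of size at most $N(d'+1)$ are consistent. This gives the extension to $k$-hypes in \cite[Section~5.5]{BKS}.
\end{remark}

\subsection{Uniform honest definitions}
For completeness we include the deduction made in \cite[Corollary~5.23]{BKS}. Here $\Maj$ denotes strict majority.

\begin{corollary}\label{cor:honest}
For each NIP formula $\phi(x,y)$ there is a formula $\psi(x,z)$ with the following property. If $A\subseteq\U^x$ has at least two elements, $b\in\U^y$ and $A_0\subseteq A$ is finite, then for some tuple $\bar e$ from $A$,
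\[ \phi(A_0,b)\subseteq\psi(A,\bar e)\subseteq\phi(A,b). \]
\end{corollary}
\begin{proof}
Take $n$ and $k$ from Theorem~\ref{thm:average} for $d=\vc(\phi)$ and $\alpha=\frac12$, and let $\psi$ be
\[ \Maj_{1\le i\le n}\ \forall y\,\Bigl(\bigwedge_{j<k}\bigl(\phi(z_{ij},y)\leftrightarrow z'_{ij}=z''_{ij}\bigr)\rightarrow\phi(x,y)\Bigr). \]
Let $\C\subseteq2^A$ be the space of complete types in $y$ consisting of formulas $\phi(a,y)$ and $\neg\phi(a,y)$ with $a\in A$. Let $c\in\C$ be the type of $b$, and take $c_1,\dots,c_n$ from Theorem~\ref{thm:average}. Choose $s_i\subseteq c_i$ with $|s_i|\le k$ and $s_i\vdash c_i|_{A_0}$. We may take each $s_i$ non-empty and list it as $k$ literals, with repetitions.

Substitute the points of $s_i$ for the $z_{ij}$, and use two distinct elements of $A$ to record the signs in $z'_{ij},z''_{ij}$. For the resulting $\bar e$ and any $a\in A$, the formula $\psi(a,\bar e)$ says that a majority of the $s_i$ imply $\phi(a,y)$. If this holds, then a majority of the $c_i$ have value $1$ at $a$, so $c(a)=1$. Conversely, if $a\in A_0$ and $c(a)=1$, then a majority of the $c_i$ have value $1$ at $a$, and the corresponding $s_i$ imply $\phi(a,y)$.
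\end{proof}

\end{document}
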